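\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
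\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Projective moduli spaces of parahoric torsors\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that semistable torsors under a parahoric Bruhat--Tits group scheme on a curve have projective moduli spaces for every positive stability parameter, in any characteristic and with wild ramification allowed. For an arbitrary parameter, every open substack of stable torsors has a quasi-projective coarse moduli space. For semisimple groups we also characterize semistability by the non-vanishing of generalized theta functions, and we show that these form a finitely generated algebra.
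\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The purpose of this article is to construct projective moduli spaces of torsors under a parahoric group scheme $\cG$ on a curve, with no restriction on the characteristic or on the ramification of $\cG$.

A tuple $\chi$ of characters of the special fibers of $\cG$ twists the determinant of cohomology on $\Bun_\cG$ into a line bundle $\cL_\chi$, and hence defines a notion of stability. Heinloth \cite[Theorem 3.19]{Hei17} showed that the stable torsors have a separated coarse moduli space, which is an algebraic space of finite type. He assumes that $\cG$ splits over a tamely ramified extension and that $\chi$ satisfies an inequality called admissibility. In characteristic $0$, Alper, Halpern-Leistner and Heinloth \cite[Theorem 8.1]{AHLH} later obtained a proper good moduli space of semistable torsors, and Balaji and Seshadri \cite{BS} had constructed projective moduli spaces for generically split groups. In positive characteristic there are GIT constructions for constant groups \cite{GLSS} and for parabolic bundles \cite{HS}, whose projectivity rests on separate semistable reduction theorems \cite{Hei08,GLSS,HS}. For general $\cG$ in positive characteristic we know of no construction of a moduli space of semistable torsors, and of no proof that the space of stable torsors is a scheme.

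Our main result (Theorem \ref{thm:main}) holds for every parahoric $\cG$. Call $\chi$ positive, respectively nef, if $\cL_\chi$ is ample, respectively nef, on the affine flag varieties of $\cG$. For positive $\chi$, the semistable torsors in each connected component of $\Bun_\cG$ have a \emph{projective} adequate moduli space. For nef $\chi$, stability and semistability are open conditions. For \emph{arbitrary} $\chi$, every open substack of stable torsors has a \emph{quasi-projective} coarse moduli space. The last statement removes both hypotheses from Heinloth's theorem and strengthens its conclusion. Example \ref{ex:sharp} shows that the hypotheses in the first two statements cannot be weakened from positive to nef, or from nef to arbitrary.

For semisimple groups we also obtain the remaining statements one expects from geometric invariant theory (Theorem \ref{thm:theta}). For rational nef $\chi$, a torsor is semistable exactly when some section of a power of $\cL_\chi$ on the whole stack does not vanish at it. For rational positive $\chi$, the moduli space is the Proj of the ring of sections. The sections for all $\chi$ together form a finitely generated algebra. For constant groups over $\mathbb C$, finite generation of such algebras is studied in \cite{BG,ZZ}.

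We pass to a Galois cover on which $\cG$ can be replaced by a reductive group scheme. This is the method of Balaji and Seshadri, developed for tamely ramified groups in \cite{DH,PR}, where parahoric torsors are identified with equivariant bundles of a fixed local type. We do not need such an identification. We only prove that pull-back is a finite morphism to the stack of equivariant bundles. This follows from the properness of affine flag varieties, and so it holds for wild covers too. Behrend's canonical reduction \cite{Beh95} shows that pull-back preserves semistability, and the quasi-projective moduli spaces of \cite{GLSS} then give a moduli space. To prove that it is proper, we choose a model of a degenerating torsor on which a theta function has minimal valuation. The principle that minimal models have semistable reduction is familiar from Burnol's work on linear actions \cite{Bur}. No semistable reduction theorem is used as an input.

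The article is organized as follows. Section 1 gives a projectivity criterion for stacks. Section 2 collects what we need about reductive group schemes. In Section 3 we apply the criterion to parahoric torsors and then treat arbitrary parameters. Two appendices contain the required facts on Bruhat--Tits groups and on $\Bun_\cG$.

\section{A projectivity criterion for stacks}

Except in Theorem \ref{thm:main}, the ground field $k$ is algebraically closed. The letter $\Omega$ denotes an algebraically closed extension of $k$. Stacks are algebraic, locally of finite type over $k$, and have affine diagonal.

\subsection{Filtrations and stability}

Put $\Theta=[\bA^1/\Gm]$. A \emph{filtration} of a point $\xi\in\cM(\Omega)$ is a morphism $f\colon\Theta_\Omega\to\cM$ together with an isomorphism $f(1)\cong\xi$. It is \emph{non-trivial} if the induced homomorphism $\Gm\to\Aut(f(0))$ is non-trivial.

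Let $\cL$ be a line bundle on $\cM$. A non-zero vector in $\cL_\xi$ defines a rational section of $f^*\cL$, and the \emph{weight} $\wt_f(\cL)$ is its pole order at $0$. This is the sign convention of \cite{Hei17}. The weight extends linearly to $\Pic(\cM)\otimes\bR$. It vanishes if $f$ is trivial or if $\cL$ is pulled back from a scheme.

We call $\xi$ \emph{semistable} if $\wt_f(\cL)\le0$ for all its filtrations, and \emph{numerically stable} if $\wt_f(\cL)<0$ for all non-trivial ones. It is \emph{stable} if it is numerically stable and $\Aut(\xi)$ is finite. By \cite[Lemma 1.5]{Hei17} this is the notion of stability of \cite[Definition 1.2]{Hei17}. If a global section of a positive power of $\cL$ does not vanish at $\xi$, then $\xi$ is semistable.

In a stack $[Z/\GL_r]$, the filtrations of the image of $z\in Z(\Omega)$ are given by $t\mapsto\lambda(t)z$, where $\lambda$ is a cocharacter for which the limit at $t=0$ exists. This follows from the description of bundles on $\Theta$ in \cite[Lemma 1.7]{Hei17}.

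\begin{lemma}\label{lem:lift}
Let $q\colon\cM\to\cM'$ be representable and proper. Then $f\mapsto q\circ f$ is a bijection from the filtrations of $\xi$ to those of $q(\xi)$, and $f$ is non-trivial if and only if $q\circ f$ is.
\end{lemma}

\begin{proof}
Given a filtration of $q(\xi)$, pull $q$ back to $\bA^1$. The point $\xi$ gives an equivariant section over $\Gm$. By properness it extends uniquely, and hence equivariantly, to $\bA^1$. The last assertion holds because $q$ is injective on automorphism groups.
\end{proof}

\subsection{Adequate moduli spaces}

We use two facts from \cite[\S\S4--6, 9]{Alp}.
\begin{enumerate}
\item[(A1)] For a scheme $Z$ of finite type, a morphism from $[Z/\GL_r]$ to a scheme $M$ is an adequate moduli space if and only if $Z\to M$ is a good quotient. In particular $Z\to M$ is then affine.
\item[(A2)] Let $\cM'$ be of finite type with adequate moduli space $M'$, and let $\cM\to\cM'$ be cohomologically affine (for instance affine) and of finite type. Then $\cM$ has an adequate moduli space, which is affine and of finite type over $M'$.
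\end{enumerate}

\subsection{The criterion}

\begin{proposition}\label{prop:criterion}
Let $\cL$ be a line bundle on a smooth stack $\cM$. Assume the following.
\begin{enumerate}
\item[(a)] The semistable locus $\cM^{ss}$ is open and of finite type, and has a quasi-projective adequate moduli space $M$. The global sections of $\cL$ have no common zero on $\cM^{ss}$.
\item[(b)] $\cM$ is an increasing union of open substacks $\cU=[Z/\GL_r]$ with $Z$ quasi-projective, such that every non-semistable $k$-point of $\cU$ has a filtration of positive weight inside $\cU$.
\item[(c)] Every $k((\varpi))$-point of $\cM$ extends, after a finite field extension, to the valuation ring.
\end{enumerate}
Then $M$ is projective. Moreover, numerically stable points are stable, and they form the preimage of an open subscheme $M^s\subset M$, which is their coarse moduli space.
\end{proposition}

\begin{proof}
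We start with the stable points. Choose $\cU=[Z/\GL_r]$ containing $\cM^{ss}=[Z^{ss}/\GL_r]$. Let $f$ be a filtration of a semistable point. If $\wt_f(\cL)=0$, then a section of $\cL$ that does not vanish at $f(1)$ does not vanish at $f(0)$, so $f(0)$ is semistable. Conversely, the cocharacter of $\Aut(f(0))$ and its inverse give filtrations of $f(0)$ of weights $\pm\wt_f(\cL)$. So $\wt_f(\cL)=0$ if $f(0)$ is semistable.

Hence $z\in Z^{ss}$ is numerically stable if and only if no non-trivial cocharacter has a limit on $z$ in $Z^{ss}$. As $Z^{ss}\to M$ is affine, the Hilbert--Mumford criterion for affine varieties says that this means that $z$ has a closed orbit in $Z^{ss}$ and a finite stabilizer. Such points form the preimage of an open subset $M^s$, over which the quotient is geometric.

For projectivity, let $R=k[[\varpi]]$ have fraction field $F$. Let $v$ be the valuation of $\overline F$ and $\overline R$ its valuation ring. Since $M$ is quasi-projective, it suffices to extend any given $F$-point of $M$ to an $\overline R$-point. After a finite extension, the point lifts to $\cM^{ss}(F)$, and by (c) the lift extends to $\cM(R)$. Enlarging $\cU$, we may assume that it comes from $\xi\in Z(R)$. Choose a section $s$ of $\cL$ with $s(\xi_F)\ne0$.

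Let $V\subset Z_R$ be the closure of the $\GL_r$-orbit of $\xi_F$. For $z\in V(\overline R)$, the valuation $v(s(z))\in[0,\infty]$ is defined using any local generator of $\cL$. This function attains its minimum. Indeed, cover $V$ by finitely many affine open subsets on which $\cL$ is trivial. The $\overline R$-points of each are the $\overline F$-points of an affinoid, so the maximum modulus principle \cite[6.2.1]{BGR} applies.

Let $z$ be a point where the minimum is attained. The minimum is finite, so $z_{\overline F}$ is semistable. It lies in the closure of the orbit of $\xi_F$, so it has the same image in $M$ as $\xi_F$. It remains to show that the reduction $z_0\in Z(k)$ of $z$ is semistable.

Suppose it is not. By (b) there is a cocharacter $\lambda$ such that $z_1=\lim_{t\to0}\lambda(t)z_0$ exists in $Z$ and the corresponding filtration has weight $w>0$. By Sumihiro's theorem, $z_1$ has a $\lambda$-stable affine neighborhood $\Spec A$. Shrinking it, we may assume that $\cL$ has a homogeneous generator $e$ there. This neighborhood contains $z_0$, and hence $z$. Writing $s=\varphi e$, the definition of the weight gives
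\[
\varphi(\lambda(t)y)=t^{-w}\varphi(y).
\]
Choose homogeneous generators $a_j$ of $A$, with $a_j(\lambda(t)y)=t^{m_j}a_j(y)$. If $m_j<0$, then $a_j(z_0)=0$ because the limit exists, so $v(a_j(z))>0$. Hence, for $u\in\overline R$ of sufficiently small positive valuation, $\lambda(u)z$ is again an $\overline R$-point of $\Spec A$. It lies in $V(\overline R)$ and satisfies
\[
v(s(\lambda(u)z))=v(s(z))-w\,v(u)<v(s(z)).
\]
This contradicts the choice of $z$.
\end{proof}

\section{The case of reductive group schemes}

In this section $C'$ is a smooth projective connected curve of genus $g'\ge2$, and $\cH$ is a reductive group scheme on $C'$ whose generic fiber is split. Let $H$ be the reductive group over $k$ of the same type. On $\Bun_\cH$ we use the line bundle $\cL_{\det}$ with fibers $\det R\Gamma(C',\ad\cE)^{-1}$. It is ample on the affine Grassmannians of modifications of a torsor at a point, as one sees from the adjoint representation.

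\subsection{Comparison with constant groups}

The torsor of outer isomorphisms between $H$ and $\cH$ has a generic section, and hence a section, because $C'$ is normal. So $\cH$ is the twist of $H$ by an $H^{\ad}$-torsor, and $\Bun_{\cH^{\ad}}\cong\Bun_{H^{\ad}}$. With $D=H/[H,H]$ we obtain a morphism
\[
\beta\colon\Bun_\cH\longrightarrow\Bun_{H^{\ad}}\times\Bun_D=\Bun_{H^{\ad}\times D}.
\]

\begin{lemma}\label{lem:isogeny}
The morphism $\beta$ is cohomologically affine and of finite type, and $\beta^*\cL_{\det}\cong\cL_{\det}$.
\end{lemma}

\begin{proof}
The kernel $\mu$ of $\cH\to\cH^{\ad}\times D$ is a constant finite diagonalizable group scheme. Write it as the kernel of an isogeny $T\to T'$ of split tori. Consider a family of $(\cH^{\ad}\times D)$-torsors on $C'\times S$, with $S$ smooth. Its lifts to $\cH$ form a $\mu$-gerbe. The induced $T$-gerbe is trivial \'etale locally on $S$, since $R^2\mathrm{pr}_{S*}\Gm=0$ \cite[Corollaire 3.2]{Gro}. The $\mu$-gerbe is then the gerbe of lifts of some $T'$-torsor to $T$. So, locally on the target, $\beta$ is a base change of $\Bun_T\to\Bun_{T'}$. That morphism is a $\mu$-gerbe followed by a finite morphism, which proves the first claim.

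The $H^{\ad}$-modules $\Lie H$ and $\Lie(H^{\ad}\times D)$ have the same character, and hence the same composition factors. This gives the second claim.
\end{proof}

\subsection{The canonical filtration}\label{sec:canonical}

By the Rees construction \cite[Remark 1.12, Lemmas 1.13 and 3.8]{Hei17}, filtrations of a torsor $\cE$ correspond to pairs $(\cP,\lambda)$. Here $\cP$ is a parabolic subgroup of the group scheme $\Aut(\cE/C')$, and $\lambda$ is a central cocharacter of its Levi quotient with positive weights on the unipotent radical. Such a pair is determined by its generic fiber, and a filtration has no automorphisms that are the identity on $\cE$. By Riemann--Roch,
\begin{equation}\label{eq:weight}
\wt_{(\cP,\lambda)}(\cL_{\det})=\sum_i i\,\deg \mathrm{gr}^i(\ad\cE)=\deg_\cP(\kappa(\lambda)),
\qquad \kappa(\lambda):=\sum_\alpha\langle\alpha,\lambda\rangle\alpha .
\end{equation}
The last sum runs over all roots, and $\deg_\cP$ denotes the degree of the line bundle that the parabolic reduction attaches to a character.

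Let $\iota(\cE)\ge0$ be the maximum of $\deg\Lie\cP$ over all parabolic subgroups $\cP$. We use the following results of Behrend, which hold in every characteristic (\cite[Theorem 7.3]{Beh95}, \cite{Beh91}; see also \cite{Sch}).
\begin{enumerate}
\item[(B1)] Among the parabolic subgroups of degree $\iota(\cE)$ there is a unique largest one, the canonical parabolic subgroup. The graded torsor associated with it has the same invariant $\iota$ as $\cE$.
\item[(B2)] In each connected component $\cY$ of $\Bun_\cH$, the condition $\iota\le m$ defines an open substack $\cY^{\le m}$ of finite type.
\end{enumerate}
Since $\iota$ depends only on the adjoint torsor, Lemma \ref{lem:isogeny} reduces (B2) to the case of constant groups.

The map $\kappa$ identifies the rational span of the coroots with that of the roots. Fix $m_0>0$ such that $\kappa^{-1}$ maps $m_0$ times the root lattice into the coroot lattice. Let $\cP$ be the canonical parabolic subgroup of $\cE$, and let $\delta_\cP$ be the sum of the roots in $\Lie\cP$. We call $(\cP,\kappa^{-1}(m_0\delta_\cP))$ the \emph{canonical filtration} of $\cE$. By \eqref{eq:weight} its weight is $m_0\,\iota(\cE)$. It is preserved by all automorphisms of the triple $(C',\cH,\cE)$.

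\subsection{The moduli space}

G\'omez, Langer, Schmitt and Sols prove the following in every characteristic \cite[Main Theorem and \S1.1]{GLSS}. If $\cH=H\times C'$ is constant and semisimple, then $\cY^{\le0}$ has a quasi-projective moduli space of dimension $(g'-1)\dim H$. It is constructed as a good quotient of a parameter scheme for $\cY^{\le0}$, so it is an adequate moduli space. We need to identify its polarization.

\begin{proposition}\label{prop:reductive}
Let $\cY$ be a connected component of $\Bun_\cH$. Then $\cY^{\le0}$ is the semistable locus $\cY^{ss}$ of $\cL_{\det}$, and it has a quasi-projective adequate moduli space $N$. There are $b>0$ and a line bundle $\cA$ on $\cY$, pulled back from a scheme and trivial if $H$ is semisimple, such that:
\begin{enumerate}
\item[(1)] $\cL_{\det}^b\otimes\cA$ descends to an ample line bundle on $N$;
\item[(2)] the sections of $\cL_{\det}^b\otimes\cA$ over $\cY$ have no common zero on $\cY^{ss}$.
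\end{enumerate}
\end{proposition}

\begin{proof}
We prove the assertions for $\cY^{\le0}$. The equality $\cY^{\le0}=\cY^{ss}$ then follows from (2) and from the canonical filtration.

First let $H$ be adjoint and simple. A bundle outside $\cY^{\le0}$ has a reduction $\cE_P$ to a proper parabolic subgroup $P$ with $\deg\ad\cE_P>0$. At that point $\Bun_P$ has dimension
\[
(g'-1)\dim P-\deg\ad\cE_P\le(g'-1)\dim H-2 .
\]
So the complement of $\cY^{\le0}$ has codimension at least $2$ in the smooth stack $\cY$. The pull-back of a very ample line bundle on $N$ therefore extends to a line bundle $\cN$ on $\cY$, and all its sections extend.

By \cite[Theorem 5.3.1]{BH}, $\Pic(\cY)\otimes\mathbb Q$ has dimension one and $H^0(\cY,\cO)=k$. Hence $\cN^a\cong\cL_{\det}^b$ for some $a>0$ and $b\in\mathbb Z$. Negative powers of $\cL_{\det}$ have no sections, because every bundle lies on a projective curve of modifications on which $\cL_{\det}$ is ample. Since $\dim N>0$, the line bundle $\cN^a$ has two independent sections. Thus $b>0$, which proves (1) and (2).

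For the torus $D$, a component of $\Bun_D$ is a $D$-gerbe over a projective variety, and we take for $\cA$ the pull-back of a very ample line bundle. Taking products gives the result for $H^{\ad}\times D$. The general case follows from Lemma \ref{lem:isogeny} and (A2), since ample line bundles stay ample under affine pull-back.
\end{proof}

\section{Torsors under parahoric group schemes}

\subsection{The setting}

Let $C$ be a smooth projective connected curve with function field $K$. For a closed point $x$, let $\cO_x\subset K_x$ be the completed local ring and its fraction field. Let $\cG$ be a \emph{parahoric} group scheme on $C$. This means that $\cG$ is smooth and affine with connected fibers, that its generic fiber $G$ is reductive, and that each $\cG_{\cO_x}$ is the parahoric group scheme of a facet $\sigma_x$ in the reduced building of $G_{K_x}$. Fix a finite set $\Sigma\subset C$ outside which $\cG$ is reductive.

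The stack $\Bun_\cG$ is smooth with affine diagonal. It carries the line bundle $\cL_{\det}$ with fibers $\det R\Gamma(C,\ad\cE)^{-1}$. A tuple $\mu$ of characters of the fibers $\cG_x$, $x\in\Sigma$, defines a line bundle $\cO(\mu)$ by restricting torsors to $\Sigma$. A \emph{parameter} is an element
\[
\chi\in X:=\prod_{x\in\Sigma}X^*(\cG_x)\otimes\bR ,
\]
and (semi)stability for $\chi$ refers to $\cL_\chi:=\cL_{\det}\otimes\cO(\chi)\in\Pic(\Bun_\cG)\otimes\bR$.

The affine flag varieties $\Gr_{\cG,x}$ are ind-projective \cite[Theorem A]{Ric} and map to $\Bun_\cG$. We call $\chi$ \emph{positive}, respectively \emph{nef}, if $\cL_\chi$ is ample, respectively nef, on all projective subschemes of $\Gr_{\cG,x}$ for all $x\in\Sigma$. Nefness is the hypothesis of \cite[Proposition 3.3]{Hei17}, on which the separatedness result of that paper rests.

A choice of faces $\sigma_x^+\subset\overline\sigma_x$ defines a parahoric group scheme $\cG^+$ and a morphism
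\[
q\colon\Bun_\cG\to\Bun_{\cG^+}.
\]
By (BT2) of Appendix \ref{app:BT}, $q$ is a bundle of products of flag varieties. The determinant $\det T_q$ of its relative tangent bundle is relatively ample and of the form $\cO(\delta)$.

\subsection{Passing to a Galois cover}\label{sec:cover}

Let $\theta=(\theta_x)\in\prod_{x\in\Sigma}\overline\sigma_x$ be a rational point. Choose a Galois cover $\pi\colon C'\to C$, with group $\Gamma$ and degree $n$, such that $G$ splits over $k(C')$, the genus of $C'$ is at least $2$, and Lemma \ref{lem:BT} applies to $\theta_x$ at all points above $\Sigma$. The last condition asks that the ramification indices be divisible by some $e\ge2$. It holds once $k(C')$ contains a root of the separable Eisenstein polynomial $T^e+tT+t$, where $t\in K$ is a uniformizer at all points of $\Sigma$. The cover may be wildly ramified.

Glue $\pi^*\cG|_{C\setminus\Sigma}$ to the reductive models given by Lemma \ref{lem:BT}. This yields a $\Gamma$-equivariant reductive group scheme $\cH$ on $C'$ with split generic fiber, and an equivariant homomorphism $\pi^*\cG\to\cH$. Let $\Bun_\cH^\Gamma$ be the stack of $\Gamma$-equivariant $\cH$-torsors. Pull-back and extension of the structure group define
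\[
\Phi\colon\Bun_\cG\xrightarrow{\ \Phi^\Gamma\ }\Bun_\cH^\Gamma\longrightarrow\Bun_\cH .
\]
The second arrow is affine and of finite type. Indeed, the equivariant structures on $\cE'$ form a closed subscheme of $\prod_{\gamma\in\Gamma}\mathrm{Isom}(\gamma^*\cE',\cE')$.

\begin{proposition}\label{prop:finite}
The morphism $\Phi^\Gamma$ is representable and proper. If $\theta_x\in\sigma_x$ for all $x\in\Sigma$, it is finite, and so $\Phi$ is affine and of finite type.
\end{proposition}

\begin{proof}
Let $U\subset C\setminus\Sigma$ be a dense open subset over which $\pi$ is \'etale. Over $U$, Galois descent identifies $\cG$-torsors with equivariant $\cH$-torsors. An automorphism of a family of $\cG$-torsors that is the identity over $U$ is the identity. So $\Phi^\Gamma$ is representable.

\emph{Finite type.} Let $\cV$ be a representation of $\cG$ as in Section \ref{sec:presentation}. The generic fiber of $\pi^*\cV$ contains an $\cH$-stable vector bundle $\cV'$, and $\pi^*\cV(-E)\subset\cV'\subset\pi^*\cV(E)$ for some divisor $E$. These inclusions pass to associated bundles. Suppose $\Phi(\cE)$ varies in a bounded family. Then the degree of $\cE(\cV)$ is bounded, and the degrees of its subbundles are bounded above. So $\cE(\cV)$ varies in a bounded family, and hence so does $\cE$.

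\emph{Properness.} We check the valuative criterion for $R=\Omega[[\varpi]]$, with fraction field $F$. The complement of $W=U_R\cup C_F$ in the regular surface $C_R$ is a finite set of closed points. Schemes of isomorphisms between torsors are affine over the base. So isomorphisms of torsors extend uniquely from $W$ to $C_R$, and from $\pi^{-1}(W)$ to $C'_R$. The first fact gives separatedness.

Now let $\cE'\in\Bun_\cH^\Gamma(R)$, and let $\cE_F$ be a lift of $\cE'_F$. The descent of $\cE'$ to $U_R$ glues with $\cE_F$ to a $\cG$-torsor on $W$. By Lemma \ref{lem:extend}, after a finite extension of $R$, this extends to a torsor $\cE$ on $C_R$. The equivariant isomorphism $\Phi(\cE)\cong\cE'$ over $\pi^{-1}(W)$ extends to $C'_R$, as required.

\emph{Finite fibers.} Fix $\cE\in\Bun_\cG(k)$, with trivializations over $\cO_x$ for all $x\notin U$. A $k$-point in the fiber over $\Phi^\Gamma(\cE)$ is a modification of $\cE$ at these points. It is determined by an element of
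\[
\prod_{x\notin U}\big(G(K_x)\cap\cH(\cO_y)\big)/\cG(\cO_x),
\]
where $y$ is a point above $x$. The factors with $x\notin\Sigma$ are trivial. The others are finite by Lemma \ref{lem:BT} if $\theta_x\in\sigma_x$.
\end{proof}

\begin{corollary}\label{cor:filt}
For $\cE\in\Bun_\cG(\Omega)$, the morphism $\Phi$ identifies the filtrations of $\cE$ with the $\Gamma$-invariant filtrations of $\Phi(\cE)$. In particular, the canonical filtration of $\Phi(\cE)$ comes from a filtration of $\cE$.
\end{corollary}

\begin{proof}
Filtrations of $\Phi(\cE)$ have no automorphisms, so the invariant ones are exactly the filtrations of $\Phi^\Gamma(\cE)$. Now apply Lemma \ref{lem:lift}.
\end{proof}

By Galois descent at the generic point, every cocharacter $\lambda$ of the generic fiber of $\Aut(\cE/C_\Omega)$ thus defines a filtration $f_\lambda$ of $\cE$, and all filtrations arise in this way. The correspondence is read off at the generic point of $C_\Omega$, so it does not depend on $\theta$ or on the cover. The filtration $f_\lambda$ is non-trivial exactly when $\lambda\ne0$. This recovers \cite[Lemma 3.8]{Hei17}.

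\subsection{Line bundles and points of the building}

Write $\langle\sigma_x\rangle$ for the affine span of $\sigma_x$ in an apartment. Characters of $G_{K_x}$ extend to $\cG_{\cO_x}$, so they define characters of $\cG_x$.

\begin{lemma}\label{lem:det}
There is an affine map $\theta\mapsto\chi(\theta)$ from $\prod_x\langle\sigma_x\rangle$ to $X$, defined over $\mathbb Q$, with the following properties.
\begin{enumerate}
\item[(1)] For $\theta$ and $\pi$ as in Section \ref{sec:cover}, we have $\Phi^*\cL_{\det}\cong\cL_{\det}^n\otimes\cO(n\chi(\theta))=\cL_{\chi(\theta)}^n$.
\item[(2)] Every parameter can be written uniquely as $\chi(\theta)+\psi$, with $\theta_x\in\langle\sigma_x\rangle$ and $\psi_x\in X^*(G_{K_x})\otimes\bR$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R\Gamma(C',\pi^*\ad\cE)=R\Gamma(C,\ad\cE\otimes\pi_*\cO_{C'})$, and $\pi_*\cO_{C'}$ is a successive extension of $n$ line bundles. Twisting $\ad\cE$ by a point changes the determinant of cohomology by the determinant of a fiber of $\ad\cE$. This line bundle on $\Bun_\cG$ is trivial, because the adjoint representation of $\cG$ has trivial determinant. So $\det R\Gamma(C',\pi^*\ad\cE)^{-1}\cong\cL_{\det}^n$.

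The injection $\pi^*\Lie\cG\to\Lie\cH$ has cokernel $\bigoplus_{x\in\Sigma}Q_x$, where $Q_x$ is supported above $x$. Each $Q_x$ is a finite-dimensional representation of a jet group of $\cG$ at $x$. Its determinant is a character of $\cG_x$, because the kernel of the map from the jet group to $\cG_x$ is unipotent. Hence
\[
\Phi^*\cL_{\det}\cong\cL_{\det}^n\otimes\cO\big((-\det Q_x)_{x\in\Sigma}\big).
\]

We compute $\det Q_x$ on the torus $S$, in the notation of Appendix \ref{app:BT}. For a relative root $a$ of multiplicity $m_a$, the top exterior power of the $a$-weight lattice in $\Lie\cG_{\cO_x}$ is generated by $u_a\bigwedge_{\alpha|_S=a}X_\alpha$ for some scalar $u_a$. Put $c_a=\omega(u_a)\in\mathbb Q$. If the ramification index at $x$ is $e$, there are $n/e$ points above $x$. By \eqref{eq:lattice}, each contributes $e(c_a+m_a\,a(\theta_x-o))$ to the dimension of the $a$-weight space of $Q_x$. Therefore $-\det Q_x=n\chi(\theta)_x$, where
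\[
\chi(\theta)_x:=-\sum_a\big(c_a+m_a\,a(\theta_x-o)\big)\,a .
\]
This expression is affine in $\theta_x$ and independent of the cover. It lies in $X^*(\cG_x)\otimes\bR$ for all rational $\theta_x\in\sigma_x$, and hence for all $\theta_x\in\langle\sigma_x\rangle$. This proves (1).

The linear part $v\mapsto-\sum_a m_a\,a(v)\,a$ is a Weyl-equivariant isomorphism from $V$ to the span $V^*$ of the relative roots. We have $X^*(S)\otimes\bR=V^*\oplus(X^*(G_{K_x})\otimes\bR)$. Taking invariants under $W_{\sigma_x}$ and using (BT1) gives (2).
\end{proof}

\begin{lemma}\label{lem:walls}
Let $\chi=\chi(\theta)+\psi$.
\begin{enumerate}
\item[(1)] If $\theta_x\in\langle\sigma_x^+\rangle$ for faces $\sigma_x^+$, then $\cL_\chi=q^*\cL_{\chi^+}$, where $\chi^+$ is the parameter of $\cG^+$ given by the same pair $(\theta,\psi)$.
\item[(2)] $\chi$ is positive if and only if $\theta_x\in\sigma_x$ for all $x$. It is nef if and only if $\theta_x\in\overline\sigma_x$ for all $x$.
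\item[(3)] If $\chi$ is not positive, one can replace one facet $\sigma_x$ by a face of codimension one so that
\[
\cL_\chi\otimes(\det T_q)^c=q^*\cL_{\chi^+}
\]
for some $c\ge0$ and some parameter $\chi^+$ of $\cG^+$. If $\chi$ is not nef, one can arrange that $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\cO(\psi)$ is pulled back from $\Bun_{\cG^+}$. It is numerically trivial on $\Gr_{\cG,x}$, because there it is a combination of pull-backs from the affine Grassmannian of $\Gm$, which has dimension zero.

For rational $\theta\in\prod\sigma_x^+$ the morphism $\Phi$ factors through $q$, so (1) follows from Lemma \ref{lem:det}. The general case follows because both sides are affine in $\theta$.

For rational $\theta\in\prod\sigma_x$, the map $\Gr_{\cG,x}\to\prod_{y\mapsto x}\Gr_{\cH,y}$ has finite fibers by Lemma \ref{lem:BT}, and $\cL_{\det}$ is ample on the target. So $\chi$ is positive. By convexity, $\chi$ is positive for all $\theta\in\prod\sigma_x$, and nef for all $\theta$ in the closure.

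Now let $\sigma_x^+$ be a face of codimension one of a single $\sigma_x$. Choose a curve $\ell$ in the fiber of $q$ over the trivial torsor, which is a flag variety contained in $\Gr_{\cG,x}$. The degree of $\cL_\chi$ on $\ell$ is an affine function of $\theta_x$. It is positive on $\sigma_x$, and by (1) it vanishes on $\sigma_x^+$. So these functions, for the various faces, are defining inequalities of the polytope $\sigma_x$. This proves (2).

For (3), choose the face so that the degree of $\cL_\chi$ on $\ell$ is at most zero, and negative if $\chi$ is not nef. Choose $c$ so that $\cL_\chi\otimes(\det T_q)^c=\cL_{\chi+c\delta}$ has degree zero on $\ell$. Then (1) applies to $\chi+c\delta$.
\end{proof}

\subsection{Dependence on the parameter}

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item[(1)] Either no torsor is semistable for $\chi(\theta)+\psi$, or $\cO(\psi)$ has weight zero on every filtration.
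\item[(2)] There is a locally finite arrangement of rational affine hyperplanes in $X$ such that semistability and numerical stability of torsors depend only on the cell containing $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every torsor over $\Omega$ is generically trivial (Section \ref{sec:presentation}). So we can index its filtrations $f_\lambda$ by cocharacters $\lambda$ of $G_{\Omega(C)}$. The group $G$ is quasi-split, and the Galois action on its based root datum does not change when we pass from $K$ to $\Omega(C)$.

(1) Since $\psi_x$ is defined on all of $\cG_{\cO_x}$, its weight can be computed over $K_x$. Thus $\wt_{f_\lambda}\cO(\psi)=-\sum_x\langle\psi_x,\lambda\rangle$. This depends only on the image of $\lambda$ in $G/[G,G]$, and a multiple of this image lifts to a central cocharacter $\zeta$ of $G$. The class $\cL_{\chi(\theta)}$ has weight zero on $f_\zeta$: for rational $\theta\in\prod\sigma_x$ this follows from \eqref{eq:weight} and Lemma \ref{lem:det}, and in general by affine linearity. So if $\cO(\psi)$ has a non-zero weight, then $\zeta$ or $-\zeta$ destabilizes every torsor.

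(2) Fix a Borel subgroup of $G_{\Omega(C)}$ and a maximal split torus in it. On dominant cocharacters of this torus, $\lambda\mapsto\wt_{f_\lambda}(\cL_\chi)$ is additive. For $\chi=\chi(\theta)$ with $\theta\in\prod\sigma_x$ rational, this is \eqref{eq:weight}, evaluated on the Borel reduction over $C'$. The general case follows by affine linearity and the formula in (1).

The monoid of dominant cocharacters is finitely generated. So it suffices to test (semi)stability on the $f_\lambda$ with $\lambda$ in a fixed finite set of conjugacy classes. Such $\lambda$ have bounded weights on a faithful representation $\cV$ of $\cG$. The cocharacter of $\cG_x$ defined by $f_\lambda(0)$ has the same weights on $\cV_x$, so it lies in a finite set of conjugacy classes. Hence the functions $\chi\mapsto\wt_{f_\lambda}(\cL_\chi)$ that we have to test are of the form $m+l(\chi)$, with $m\in\mathbb Z$ and $l$ in a finite set of rational linear forms. The zero sets of the non-constant functions of this form give the arrangement.
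\end{proof}

We add to the arrangement the walls of the nef region described in Lemma \ref{lem:walls}. Every cell contains rational points.

\subsection{Positive parameters}

\begin{proposition}\label{prop:positive}
Let $\chi$ be positive and let $\cX$ be a connected component of $\Bun_\cG$. Then $\cX^{ss}$ is open and of finite type, and it has a projective adequate moduli space $M$. Numerically stable points are stable, and they form the preimage of an open subscheme $M^s\subset M$, which is their coarse moduli space.

If $G$ is semisimple and $\chi$ is rational, then some power of $\cL_\chi$ descends to an ample line bundle on $M$ and is generated on $\cX^{ss}$ by sections over $\cX$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cells} we may assume that $\chi=\chi(\theta)$ with $\theta$ rational. By Lemma \ref{lem:walls}, $\theta\in\prod\sigma_x$. Consider $\Phi\colon\cX\to\cY$, where $\cY$ is the component of $\Bun_\cH$ containing the image. With $b$ and $\cA$ as in Proposition \ref{prop:reductive}, put $\cL=\Phi^*(\cL_{\det}^b\otimes\cA)$. By Lemma \ref{lem:det}, the weights of $\cL$ are $bn$ times those of $\cL_\chi$. We verify the hypotheses of Proposition \ref{prop:criterion} for $(\cX,\cL)$.

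If $\Phi(\cE)$ is semistable, then some section of $\cL$ does not vanish at $\cE$, so $\cE$ is semistable. Otherwise the canonical filtration of $\Phi(\cE)$ has positive weight, and by Corollary \ref{cor:filt} it destabilizes $\cE$. Thus
\[
\cX^{ss}=\Phi^{-1}(\cY^{ss}).
\]
By Proposition \ref{prop:finite} and (A2), this stack has an adequate moduli space $M$, which is affine and of finite type over $N$. So $M$ is quasi-projective and $\cL$ descends to an ample line bundle on it. This gives (a).

For (b), take $\cU=\Phi^{-1}(\cY^{\le m})$. It is of finite type by (B2), so it has a presentation of the required form by Section \ref{sec:presentation}. By (B1), the lift of the canonical filtration of a point of $\cU$ stays in $\cU$. Condition (c) is Lemma \ref{lem:extend}(2).

If $G$ is semisimple and $\chi$ is rational, then $\psi=0$, $\cA$ is trivial and $\cL=\cL_\chi^{bn}$. This gives the last assertion.
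\end{proof}

\subsection{Arbitrary parameters}

\begin{proposition}\label{prop:arbitrary}
Let $\chi$ be any parameter, and let $\cU\subset\Bun_\cG$ be an open substack whose points are numerically stable. Then there are faces $\sigma_x^+$ and a positive parameter $\chi^+$ of $\cG^+$ such that all points of $q(\cU)$ are stable for $\chi^+$.
\end{proposition}

\begin{proof}
We argue by induction on $\sum_x\dim\sigma_x$. If $\chi$ is positive, the claim follows from Proposition \ref{prop:positive}. Otherwise choose $q$, $c\ge0$ and $\chi^+$ as in Lemma \ref{lem:walls}(3). The image $q(\cU)$ is open, so it suffices to show that its points are numerically stable for $\chi^+$.

Let $f^+$ be a non-trivial filtration of a point of $q(\cU)$. The fiber of $q$ is a flag variety $Y$ for the reductive quotient of $\cG_x^+$. By \cite[Lemma 1.7]{Hei17}, the pull-back of $q$ along $f^+$ is $[(\bA^1\times Y)/\Gm]\to\Theta$, where $\Gm$ acts on $Y$ through a cocharacter. Each $z\in Y$ defines a lift $f_z$ of $f^+$.

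The space $H^0(Y,\det T_Y)$ is a non-zero representation of an adjoint group, so the weights of $\Gm$ on it sum to zero. Multiplying a weight vector of the appropriate sign by a non-negative power of the coordinate on $\bA^1$, we get a non-zero section of $\det T_q$ on $[(\bA^1\times Y)/\Gm]$. Hence $\wt_{f_z}(\det T_q)\le0$ for $z$ in a dense open subset of $Y$. Since $Y$ is irreducible and $\cU$ is open, we can choose such a $z$ in $\cU$. Then
\[
\wt_{f^+}(\cL_{\chi^+})=\wt_{f_z}(\cL_\chi)+c\,\wt_{f_z}(\det T_q)<0 .\qedhere
\]
\end{proof}

\subsection{Conclusion for parahoric torsors}

In the next theorem $k$ is an arbitrary field. We require that $\cG_{\overline k}$ be parahoric, which is automatic for a parahoric $\cG$ if $k$ is perfect. A parameter is then an $\Aut(\overline k/k)$-invariant parameter for $\cG_{\overline k}$.

\begin{theorem}\label{thm:main}
Let $\cG$ be a parahoric group scheme on a smooth, projective, geometrically connected curve over a field $k$. Let $\chi$ be any parameter, and let $\cX$ be a connected component of $\Bun_\cG$.
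\begin{enumerate}
\item[(1)] Every open substack of $\Bun_\cG$ whose points are stable has a quasi-projective coarse moduli space.
\item[(2)] If $\chi$ is nef, then the stable and semistable loci $\cX^s\subset\cX^{ss}$ are open substacks of finite type.
\item[(3)] If $\chi$ is positive, then $\cX^{ss}$ has a normal projective adequate moduli space $M$. The stack $\cX^s$ is the preimage of an open subscheme of $M$, which is its coarse moduli space.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $k$ is algebraically closed. Part (3) is Proposition \ref{prop:positive}, and $M$ is normal because $\cX$ is smooth.

For (2), let $\sigma_x^+$ be the face containing $\theta_x$. By Lemma \ref{lem:walls}, $\cL_\chi=q^*\cL_{\chi^+}$ with $\chi^+$ positive. By Lemma \ref{lem:lift}, the semistable and numerically stable loci of $\chi$ are the preimages under $q$ of those of $\chi^+$. As $q$ is representable, numerically stable points have finite automorphism groups. So (2) follows from Proposition \ref{prop:positive}.

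For (1), let $\cU$ be a non-empty open substack of stable torsors. Then $G$ has no non-trivial central cocharacter $\zeta$, since $f_\zeta$ and $f_{-\zeta}$ have opposite weights. So $X^*(G)=0$, and $\Bun_\cG$ has finitely many connected components \cite[Proposition 5.2]{Hei17}. We may therefore assume that $\cU\subset\cX$.

By Proposition \ref{prop:arbitrary}, $\cU\subset q^{-1}(\cX^{+,s})$, where $\cX^{+,s}$ is the stable locus of a positive parameter on a component of $\Bun_{\cG^+}$. Write $\cX^{+,s}=[Z^s/\GL_r]$. The morphism $Z^s\to M^s$ is an affine geometric quotient with finite stabilizers. So all points of $Z^s$ are properly stable, in Mumford's sense, for the pull-back of an ample line bundle on $M^s$.

We have $q^{-1}(\cX^{+,s})=[Z'/\GL_r]$, where $Z'\to Z^s$ carries the relatively ample linearized line bundle $\det T_q$. By \cite[Proposition 2.18]{GIT}, all points of $Z'$ are properly stable for a suitable linearized line bundle. So $Z'$ has a quasi-projective geometric quotient. The coarse moduli space of $\cU$ is an open subscheme of this quotient.

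Finally, let $k$ be arbitrary. The stack $\cX_{\overline k}$ has finitely many connected components. The (semi)stable loci are invariant under $\Aut(\overline k/k)$, so they descend to open substacks whenever they are open. Each moduli space constructed over $\overline k$ is an adequate moduli space and is defined over a finite extension $k'$ of $k$. Adequate moduli spaces that are schemes are unique, commute with flat base change, and can be recognized after faithfully flat base change \cite[\S5]{Alp}. Hence the moduli space over $k'$ carries a descent datum. This is effective by quasi-projectivity, and the descended scheme has the required properties.
\end{proof}

We return to an algebraically closed field. For rational $\chi$, a power $\cL_\chi^m$ means $\cL_{\det}^m\otimes\cO(m\chi)$, where $m\chi$ is integral.

\begin{theorem}\label{thm:theta}
Assume that $G$ is semisimple, and let $\cX$ be a connected component of $\Bun_\cG$.
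\begin{enumerate}
\item[(1)] Let $\chi$ be rational and nef. A point of $\cX$ is semistable if and only if some section in $H^0(\cX,\cL_\chi^m)$, $m>0$, does not vanish at it.
\item[(2)] Let $\chi$ be rational and positive. Then a power of $\cL_\chi$ descends to an ample line bundle on $M$, and $M=\Proj\bigoplus_{m\ge0} H^0(\cX,\cL_\chi^m)$.
\item[(3)] The algebra
\[
\mathsf R=k\oplus\bigoplus_{m>0}\ \bigoplus_{\mu\in\prod_xX^*(\cG_x)}H^0\big(\cX,\cL_{\det}^m\otimes\cO(\mu)\big)
\]
is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
For positive $\chi$, part (1) is contained in Proposition \ref{prop:positive}. The nef case follows by pulling back along $q$, as in the proof of Theorem \ref{thm:main}(2).

For (2) and (3) we use the following standard fact. Let $N_1,\dots,N_r$ be line bundles on a projective scheme $M$, generated by finite-dimensional spaces of sections $V_1,\dots,V_r$. Then
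\begin{equation}\label{eq:zariski}
\bigoplus_{n_1,\dots,n_r\ge0}H^0\Big(M,\bigotimes_i N_i^{n_i}\Big)\quad\text{is a finite module over}\quad\mathrm{Sym}\Big(\bigoplus_iV_i\Big).
\end{equation}
Indeed, the total space of $\bigoplus N_i^{-1}$ is proper over the spectrum of this symmetric algebra.

(2) We may assume that $\cX^{ss}\ne\emptyset$. Let $\cL$ be the power of $\cL_\chi$ given by Proposition \ref{prop:positive}. By \eqref{eq:zariski}, every section of $\cL^j$ over $\cX^{ss}$ is integral over $\bigoplus_iH^0(\cX,\cL^i)$. Since $\cX$ is normal and irreducible, such a section extends to $\cX$. So $\bigoplus_iH^0(\cX,\cL^i)$ is the section ring of an ample line bundle on $M$.

(3) The nef parameters form a rational polytope $\Delta\cong\prod\overline\sigma_x$. If $\mu/m\notin\Delta$, then by Lemma \ref{lem:walls}(3) the corresponding line bundle is negative on the fibers of some $q$, so it has no sections. Triangulate $\Delta$ by rational simplices $\tau$ whose relative interiors each lie in one cell of Lemma \ref{lem:cells}. Let $\mathsf R_\tau\subset\mathsf R$ be the subalgebra spanned by $k$ and the summands with $\mu/m\in\tau$. A non-zero section produces a semistable point. So $\mathsf R$ is spanned by the $\mathsf R_\tau$ for which the interior of $\tau$ has a non-empty semistable locus $\cX^{ss}$. It suffices to show that each such $\mathsf R_\tau$ is finitely generated.

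Choose lattice points $(m_i,\mu_i)$ on the rays through the vertices of $\tau$, and let $\cN_i$ be the corresponding line bundles. Let $\mathsf R'\subset\mathsf R_\tau$ be the subalgebra spanned by the summands whose degrees are non-negative integral combinations of these points. The domain $\mathsf R_\tau$ is graded by a finite abelian group, with identity component $\mathsf R'$. Every other non-zero component embeds in $\mathsf R'$ as a module, by multiplication with a power of one of its elements. So it suffices to show that $\mathsf R'$ is finitely generated, and we are free to replace the $\cN_i$ by powers.

By Lemma \ref{lem:walls}(1) and the equality $q_*\cO=\cO$, we may pass to $\cG^+$ and assume that the interior of $\tau$ consists of positive parameters. Let $M$ be the projective moduli space of $\cX^{ss}$. The points of $\cX^{ss}$ are semistable for the vertices of $\tau$, by continuity of the weights. By (1), after taking powers, $\cN_i$ is generated on $\cX^{ss}$ by a finite-dimensional space $V_i\subset H^0(\cX,\cN_i)$. The resulting morphism to a projective space factors through $M$. So $\cN_i$ descends to a line bundle $N_i$ on $M$ that is generated by $V_i$. Now $\mathsf R'$ is a submodule of the finite module in \eqref{eq:zariski}, and hence is a finitely generated algebra.
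\end{proof}

The following example shows that nefness cannot be dropped from Theorem \ref{thm:main}(2), and that positivity cannot be replaced by nefness in Theorem \ref{thm:main}(3).

\begin{example}\label{ex:sharp}
Let $C$ have genus at least $2$, let $\cG^+=\mathrm{SL}_2\times C$, and let $\cG$ be Iwahori at one point $x$. Torsors under $\cG$ are pairs $(E,\ell)$ of an $\mathrm{SL}_2$-bundle and a line $\ell\subset E_x$. Consider $\cL_\chi=q^*\cL_{\det}\otimes T_q^{-c}$. Up to scaling, non-trivial filtrations correspond to line subbundles $L_1\subset E$. The weight is $8\deg L_1-2c$ if $\ell=L_{1,x}$, and $8\deg L_1+2c$ otherwise.

Let $0<c<4$, so that $\chi$ is not nef. Take a non-split extension $0\to L\to E\to L^{-1}\to0$ with $\deg L=0$ and $L^2\not\cong\cO$. The bundle $E$ is simple, and $L$ is its only line subbundle of non-negative degree. So $(E,L_x)$ is stable, while $(E,\ell)$ is not semistable for any other $\ell$. Neither stability nor semistability is an open condition.

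Let $c=0$, so that $\chi$ is nef but not positive. Then $(\cO^2,\ell)$ is a closed point of the semistable locus whose automorphism group is a Borel subgroup. This is impossible in a stack with an adequate moduli space, where closed points have reductive stabilizers \cite[\S9]{Alp}.
\end{example}

\section{Appendix: Bruhat--Tits groups and ramified extensions}\label{app:BT}

Fix a closed point $x\in C$ and write $\sigma=\sigma_x$. Extend the normalized valuation $\omega$ of $K_x$ to an algebraic closure. The group $G_{K_x}$ is quasi-split \cite[8.6]{BoS}. Choose a maximal split torus $S$ whose apartment contains $\sigma$. A Chevalley--Steinberg system gives root vectors $X_\alpha$ over the splitting field, indexed by the absolute roots $\alpha$, and an origin $o$ of the apartment. We write the apartment as $o+V$, where $V$ is dual to the real span of the relative roots $a$. A point $\theta$ is \emph{rational} if all $a(\theta-o)$ are rational.

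We use the following facts, none of which requires tameness. For the first three see \cite[1.7, 4.6]{BT} or \cite{KP}, and for the last see \cite[4.2.24]{BT} and \cite[2.6]{Tits}.
\begin{enumerate}
\item[(BT1)] The facet $\sigma$ is the interior of a bounded rational polytope in $\langle\sigma\rangle$. The torus $S$ extends to a split torus of $\cG_{\cO_x}$ whose special fiber is a maximal torus of $\cG_x$. Let $W_\sigma$ be the Weyl group of the reductive quotient of $\cG_x$. Then $\langle\sigma\rangle$ has direction $V^{W_\sigma}$, and $X^*(\cG_x)\otimes\bR=(X^*(S)\otimes\bR)^{W_\sigma}$.
\item[(BT2)] If $\sigma^+$ is a proper face of $\sigma$, then $\cG$ is the dilatation of $\cG^+$ along a proper parabolic subgroup of $\cG_x^+$. So a $\cG$-torsor is a $\cG^+$-torsor with a reduction to this subgroup at $x$.
\item[(BT3)] Let $Y$ and $Y'$ be affine $\cO_x$-schemes with $Y$ smooth. A morphism between their generic fibers extends over $\cO_x$ if it maps $Y(\cO_x)$ into $Y'(\cO_x)$.
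\item[(BT4)] For a finite Galois extension $L/K_x$, the building of $G_{K_x}$ embeds canonically and $G(K_x)$-equivariantly into the Galois-fixed points of the building of $G_L$. If $L$ splits $G$, the embedding is the natural affine map on the apartment of $S$, and it sends $o$ to the special vertex defined by the $X_\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:BT}
Let $\theta\in\overline\sigma$ be rational. Let $L/K_x$ be a finite Galois extension that splits $G$ and satisfies $a(\theta-o)\in\omega(L^\times)$ for all $a$. Then $\theta$ defines a Galois-equivariant reductive model $\cH$ of $G_L$ over $\cO_L$, and the identity of $G_L$ extends to a homomorphism $\cG_{\cO_L}\to\cH$. The $a$-weight lattice of $\Lie\cH$ is
\begin{equation}\label{eq:lattice}
\bigoplus_{\alpha|_S=a}\{uX_\alpha:\ u\in L,\ \omega(u)\ge-a(\theta-o)\}.
\end{equation}
If $\theta\in\sigma$, then $\cG(\cO_x)$ has finite index in $G(K_x)\cap\cH(\cO_L)$.
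\end{lemma}

\begin{proof}
By (BT4) and the assumption on $L$, the point $\theta$ is a Galois-fixed special vertex in the building of the split group $G_L$. Its parahoric group scheme $\cH$ is therefore reductive and Galois-equivariant, with root lattices as in \eqref{eq:lattice}.

For $E=K_x$ or $L$, let $G(E)^1\subset G(E)$ be the subgroup on which all characters defined over $E$ take values of valuation zero. By the Cartan decomposition, $\cH(\cO_L)$ is the stabilizer of $\theta$ in $G(L)^1$. Taking norms of characters shows that $G(K_x)\cap G(L)^1=G(K_x)^1$. So $G(K_x)\cap\cH(\cO_L)$ is the stabilizer of $\theta$ in $G(K_x)^1$. This stabilizer contains $\cG(\cO_x)$, and the index is finite if $\theta\in\sigma$ \cite[4.6]{BT}. Applying (BT3) to $\cG_{\cO_x}$ and the Weil restriction of $\cH$ gives the homomorphism.
\end{proof}

\section{Appendix: Presentations and extension of torsors}

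\subsection{Presentations and generic triviality}\label{sec:presentation}

There is a closed embedding $\cG\subset\GL(\cV)$ with quasi-affine quotient, where $\cV$ is a vector bundle on $C$ \cite[Proposition 1 and Example (1)]{Hei10}. The fibers of $\Bun_\cG\to\Bun_{\GL(\cV)}$ are spaces of sections of twists of this quotient, so this morphism is quasi-affine and of finite type. Using Quot schemes, it follows that every connected open substack of finite type in $\Bun_\cG$ has the form $[Z/\GL_r]$ with $Z$ quasi-projective.

By the theorem of Steinberg and Borel--Springer \cite[8.6]{BoS}, $G$ is quasi-split and every $G$-torsor over $\Omega(C)$ is trivial.

\subsection{Extending torsors over a surface}

\begin{lemma}\label{lem:extend}
Let $R=\Omega[[\varpi]]$, with fraction field $F$. After a finite extension of $R$, depending on the torsor, the following hold.
\begin{enumerate}
\item[(1)] A $\cG$-torsor on the complement $W\subset C_R$ of finitely many closed points extends to $C_R$.
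\item[(2)] A $\cG$-torsor on $C_F$ extends to $C_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a finite extension, the given torsor $\cE$ is trivial over $F(C)$. In case (2) we can then glue it to the trivial torsor on a neighborhood of the generic point of the special fiber. So (2) follows from (1).

Let $x\in C(\Omega)$ be a point of the special fiber outside $W$, and let $t$ be a coordinate on $C_\Omega$ at $x$. The completed local ring of $C_R$ at $x$ is $R[[t]]$. We first show that $\cE$ is trivial over the Dedekind domain $A=R[[t]][1/t]$.

Choose a Borel subgroup $B$ of $G$ over $\Omega((t))$, with torus quotient $T$. A generic trivialization of $\cE_A$ gives a generically trivial reduction to $B$, which extends over $A$ because $G/B$ is projective. Choose a flasque resolution $1\to T_1\to T_2\to T\to1$ over $\Omega((t))$, with $T_2$ quasi-trivial. For a finite separable extension $\Omega((t'))$ of $\Omega((t))$, the ring $A\otimes\Omega((t'))=R[[t']][1/t']$ is factorial. Hence $H^1(A,T_2)=0$, and $H^1(A,T)$ injects into $H^2(A,T_1)$. Since $A$ is regular and $T_1$ is flasque, the latter group injects into $H^2(\mathrm{Frac}\,A,T_1)$ by \cite[Theorem 2.2]{CTS}. So the generically trivial $T$-torsor induced by our reduction is trivial. The unipotent radical of $B$ is split and $\Spec A$ is affine, so $\cE_A$ is trivial.

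A trivialization of $\cE_A$, together with the restriction of $\cE$ to $F[[t]]$, defines an $F$-point of $\Gr_{\cG,x}$. By ind-projectivity it extends to an $R$-point. This is a torsor $\widetilde\cE$ over $R[[t]]$ with an isomorphism $\widetilde\cE_A\cong\cE_A$. The isomorphism is regular at the prime $(t)$, because it is regular over the completion $F[[t]]$. So $\widetilde\cE$ extends $\cE$ from the punctured spectrum of $R[[t]]$.

Let $j\colon W\to C_R$ be the inclusion. The affine $C_R$-scheme $\Spec j_*\cO_\cE$ carries an action of $\cG$, and its formation commutes with flat base change. Over each completed local ring $R[[t]]$ as above it becomes $\widetilde\cE$. By faithfully flat descent it is a $\cG$-torsor on $C_R$.
\end{proof}

\end{document}
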